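\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}

\title{Cuboids are canonically Ramsey in bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set \(C\) is \emph{canonically Ramsey} if, for some \(n\), every colouring of \(\R^n\) with any number of colours contains a congruent copy of \(C\) that is monochromatic or rainbow. Randall Shaw \cite{shawcuboids} proved that cuboids have this property, and Sagdeev \cite{sagdeev} has since extended this to all Ramsey sets. For a cuboid, both proofs need a dimension that grows with the ratio of the longest side to the shortest. We remove this dependence: for every \(s\) there is an \(n\) such that every colouring of \(\R^n\) contains either monochromatic copies of all \(s\)-dimensional cuboids, or rainbow copies of all of them. This is new even for rectangles. More generally, the monochromatic sets may be products of given simplices, each scaled arbitrarily, and the rainbow sets may be all the affine images of any given finite set. We assume no regularity of the colouring. The proof combines invariant means, Gaussian hypercontractivity, and a Borsuk--Ulam theorem.
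\end{abstract}

\section{Introduction}

By a \emph{configuration} we mean a finite subset of a Euclidean space, and by a \emph{copy} we mean a congruent copy. Following Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss}, a configuration \(A\) is \emph{Ramsey} if for each \(r\) there is an \(n\) such that every \(r\)-colouring of \(\R^n\) contains a monochromatic copy of \(A\). Our colourings will use any number of colours, and we call a set \emph{rainbow} if no two of its points share a colour. We write
\[S\MRto (A,B)\]
if every colouring of \(S\) contains a monochromatic copy of \(A\) or a rainbow copy of \(B\), and we shorten \(S\MRto(C,C)\) to \(S\MRto C\). A configuration \(C\) is \emph{canonically Ramsey} if \(\R^n\MRto C\) for some \(n\).

This subject began with work of Mao, Ozeki, and Wang \cite{mao}, and of Cheng and Xu \cite{cheng}. Geh\'er, Sagdeev, and T\'oth \cite{geher} showed that hypercubes are canonically Ramsey. Fang, Ge, Shu, Xu, Xu, and Yang \cite{fang} did the same for triangles and rectangles, and Randall Shaw \cite{shawcuboids} for all \emph{cuboids} \(\{0,\lambda_1\}\times\dots\times\{0,\lambda_s\}\). Simplices \cite{ge}, products of simplices \cite{shawproducts}, and regular polygons of prime order \cite{shawpentagon} followed. Most recently, Sagdeev \cite{sagdeev} used the classification of Ramsey sets in \cite{openai} to show that for any Ramsey sets \(A\) and \(B\), there is an \(n\) with \(\R^n\MRto(A,B)\).

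Much less is known about the dimension \(n\). Fang et al.\ proved that a single space, \(\R^4\), works for all triangles, but their dimension for a rectangle depends on the rectangle. The arguments of \cite{shawcuboids} and \cite{sagdeev} assemble a long monochromatic edge from many short orthogonal ones, so their dimension tends to infinity as the cuboid becomes thin. Our first theorem shows that the side lengths can be ignored altogether.

\begin{theorem}\label{thm:cuboid}
For every \(s\) there is an \(n\leq 2^{2^{O(s)}}\) such that \(\R^n\MRto(R,R')\) for all \(s\)-dimensional cuboids \(R\) and \(R'\). In particular, \(\R^n\MRto R\) for every \(s\)-dimensional cuboid \(R\).
\end{theorem}

Two observations show how this differs from the earlier results. First, it cannot be witnessed by sets of bounded size. Let \(R=\{0,\varepsilon\}\times\{0,1\}\), and suppose that \(|S|\leq 1/\varepsilon\). Join the points of \(S\) at distance \(\varepsilon\), and give each component its own colour. Then no copy of \(R\) is monochromatic or rainbow.

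Second, the theorem has topological content. Let \(R=\{0,\varepsilon\}^{s-1}\times\{0,1\}\). Any partition of \(\R^n\) into sets of diameter less than one is a colouring with no monochromatic copy of \(R\). So Theorem \ref{thm:cuboid} provides arbitrarily small balls meeting \(2^{s-1}\) of the parts, which is a weak form of Lebesgue's covering theorem. On the other hand, in the usual brick-wall tiling of \(\R^n\), every small enough ball meets at most \(n+1\) tiles. Hence any \(n\) in Theorem \ref{thm:cuboid} must be at least \(2^{s-1}-1\).

Our main theorem is a generalisation of both sides of this dichotomy. A \emph{simplex} is an affinely independent configuration. An \emph{affine image} of \(B\) is the image of \(B\) under an affine map that is injective on the affine hull of \(B\).

\begin{theorem}\label{thm:main}
Let \(S_1,\dots,S_s\) be simplices, and let \(B\) be any configuration. Then there is an \(n\) such that every colouring of \(\R^n\) contains either
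\begin{itemize}
\item a monochromatic copy of \(\lambda_1S_1\times\dots\times\lambda_sS_s\) for every choice of \(\lambda_1,\dots,\lambda_s>0\), or
\item a rainbow copy of every affine image of \(B\).
\end{itemize}
\end{theorem}

Taking \(B=S_1\times\dots\times S_s\), we see that a product of simplices is canonically Ramsey in a dimension that does not depend on the sizes of its factors. But \(B\) need not be Ramsey, or even spherical. The case of a single two-point simplex may be read as a covering theorem for arbitrary colourings.

\begin{corollary}
For every configuration \(B\) there is an \(n\) such that any colouring of \(\R^n\) with no monochromatic pair at distance one contains a rainbow copy of every affine image of \(B\).
\end{corollary}

For instance, in a dimension depending only on \(k\), such a colouring has rainbow copies of all \(k\)-vertex simplices, and rainbow \(k\)-term arithmetic progressions of every spacing.

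Throughout, \([k]=\{1,\dots,k\}\), and \(|x|\) is the Euclidean norm of a vector \(x\).

\section{Overview}

A \emph{\(p\)-torus} is a group \(\Z_p^r\), where \(p\) is prime. We deduce both theorems from the following lemma.

\begin{lemma}\label{lem:key}
Let \(B\) be a configuration with at least two points. Then there is a \(\theta>0\) such that for every \(p\)-torus \(T\), there is an \(n\) with the following property. Suppose that \(\R^n\) is coloured so that some affine image of \(B\) has no rainbow copy, and let \(X\) be a non-empty subset of an orbit of an orthogonal action of \(T\). Then some copy of \(X\) has at least \(\theta|X|\) points of the same colour.
\end{lemma}

Here \(\theta\) depends only on \(B\), and \(n\) depends only on \(B\) and \(T\). Neither depends on the distances in \(X\), or on the affine image. For Theorem \ref{thm:cuboid}, we take \(X\) to be a product of regular simplices, each with \(p\) vertices. If \(p\) is large, then every subset of \(X\) of density \(\theta\) contains the cuboid we want.

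To explain the proof of the lemma, suppose for the moment that we have a measurable colouring of \(\R^m\) with no rainbow copy of \(B\), where \(B\) is very small compared with \(X\). Let the \emph{profile} at \(y\) be the distribution of the colour of a Gaussian random point centred at \(y\), whose spread is comparable to the size of \(B\). We will construct a bounded family of random copies of \(B\) near \(y\). As none of them is rainbow, some two correlated Gaussian points must often share a colour. Hypercontractivity then shows that some colour is \emph{popular} at \(y\), meaning that its weight in the profile is bounded below. Crucially, this bound does not depend on \(m\).

Only boundedly many colours are popular at each point, so we can encode them by a continuous map \(\R^m\to\R^\ell\), with \(\ell\) independent of \(m\). For large \(m\), a Borsuk--Ulam theorem makes this map constant on a copy of \(X\). One colour is then popular at every point of that copy, and a random translate of it does what we need.

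A general colouring is not measurable, and we need exact copies, so we cannot simply approximate it. Instead we define profiles on the cosets of a fine lattice. An invariant mean takes the place of integration over the cosets, and shows that each point has a popular colour on average. A maximality argument then gives one finite mixture of cosets that works at all the relevant points at once.

Several ingredients are borrowed. Holding one point of a monochromatic pair fixed while moving the other is an idea of Geh\'er, Sagdeev, and T\'oth \cite{geher}, and our use of one factor for each pair of points of \(B\) follows Sagdeev \cite{sagdeev}. The use of \(p\)-tori to make a continuous map constant on a configuration comes from the study of Knaster's problem; see Bukh and Karasev \cite{bukh}. Invariant integrals go back to Banach \cite{banach}, and the maximality argument is a version of the usual energy increment.

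\section{Constructing the copies of \(B\)}\label{sec:copies}

Fix \(B=\{b_1,\dots,b_k\}\), with \(k\geq2\) and with affine hull \(\R^d\). We may rescale so that \(|b_j|\leq1\) for all \(j\). Let \(\omega\) be the least distance between two points of \(B\). Let \(\Pi\) be the set of two-element subsets of \([k]\), and let \(N=|\Pi|\). For \(\pi\in\Pi\), write \(b_\pi=b_{\min\pi}\).

Let \(U\) be an orthogonal sum of \(1+N(N+1)\) copies of \(\R^d\). Denote the inclusions of the summands by \(\iota_0\) and by \(\iota_{\pi,l}\), for \(\pi\in\Pi\) and \(l\in[N+1]\). For \(j\in[k]\) and \(\bl=(l_\pi)\in[N+1]^\Pi\), define
\[u_{j,\bl}=\iota_0(b_j)+\frac1{\sqrt N}\sum_{\pi\in\Pi}\iota_{\pi,l_\pi}(b_j-b_\pi).\]
Note that changing \(l_\pi\) does not move \(u_{\min\pi,\bl}\). Also, the number \(\sigma_j^2=1+|u_{j,\bl}|^2\) does not depend on \(\bl\), and lies in \([1,6]\).

A \emph{test} is a triple \((j,u_{j,\bl},u_{j,\bl'})\), where \(\bl\) and \(\bl'\) differ in exactly one coordinate \(\pi\), and \(j=\max\pi\). There are at most \(H=(N+1)^{N+2}\) tests, and every test \((j,u,u')\) satisfies
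\begin{equation}\label{eq:test}
|u|=|u'|,\qquad |u-u'|^2\geq 2\omega^2/N.
\end{equation}

We embed \(U\) into a larger space using anticommuting matrices. Let \(D=2^{\dim U}\geq 8\), let \(m\) be any multiple of \(D\), and write \(E=\R^m\). For \(i=1,\dots,\dim U\), consider
\[\Gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_{m/2^i}.\]
These \(m\times m\) matrices are symmetric, square to \(I\), and anticommute. Sending an orthonormal basis of \(U\) to them gives a linear map \(u\mapsto\Gamma(u)\) with
\begin{equation}\label{eq:clifford}
\Gamma(u)\Gamma(u')+\Gamma(u')\Gamma(u)=2\langle u,u'\rangle I.
\end{equation}
In particular, \(|\Gamma(u)g|=|u||g|\) for every \(g\in E\).

Let \(\Sigma\) be the set of \(g\in E\) with \(\big||g|^2-m\big|\leq2\sqrt m\). By Chebyshev's inequality, \(\Sigma\) has standard Gaussian measure at least \(1/2\). For \(g\in\Sigma\) we have \(0<|g|^2<2m\), and we define
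\[\tau(g)=\sqrt{2m/|g|^2-1},\qquad e_j(g)=(\tau(g)-1)\,\Gamma(\iota_0(b_j))g.\]
The vector \(e_j(g)\) will correct for the varying length of \(g\). Its size is bounded independently of \(m\), since
\begin{equation}\label{eq:error}
|e_j(g)|\leq\Big|\sqrt{2m-|g|^2}-|g|\Big|=\frac{2\big||g|^2-m\big|}{\sqrt{2m-|g|^2}+|g|}\leq\frac{4\sqrt m}{\sqrt{2m}}=\sqrt8.
\end{equation}

We say that colourings \(\chi_1,\dots,\chi_k\) of \(E\) are \emph{rainbow-free} if, whenever \(y_1,\dots,y_k\in E\) satisfy \(|y_i-y_j|=\sqrt{2m}\,|b_i-b_j|\) for all \(i,j\), there are some \(i<j\) with \(\chi_i(y_i)=\chi_j(y_j)\).

\begin{lemma}\label{lem:pigeon}
Suppose that \(\chi_1,\dots,\chi_k\) are rainbow-free. Then for every \(x\in E\) and \(g\in\Sigma\), there is a test \((j,u,u')\) such that
\[\chi_j\big(x+e_j(g)+\Gamma(u)g\big)=\chi_j\big(x+e_j(g)+\Gamma(u')g\big).\]
\end{lemma}
\begin{proof}
Write \(y_{j,\bl}=x+e_j(g)+\Gamma(u_{j,\bl})g\). For any \(\bl\) and any \(i,j\), we have
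\[|y_{i,\bl}-y_{j,\bl}|^2=|g|^2(\tau(g)^2+1)|b_i-b_j|^2=2m|b_i-b_j|^2.\]
So we may label each \(\bl\) with a pair \(\{i,j\}\in\Pi\) for which \(\chi_i(y_{i,\bl})=\chi_j(y_{j,\bl})\). Some label \(\pi=\{i,j\}\), with \(i<j\), is used more than \((N+1)^{N-1}\) times. Hence it is given to two distinct indices \(\bl,\bl'\) that agree outside the coordinate \(\pi\). Now \(y_{i,\bl}=y_{i,\bl'}\), and therefore \(\chi_j(y_{j,\bl})=\chi_j(y_{j,\bl'})\).
\end{proof}

We next use Nelson's hypercontractive inequality \cite{nelson}, in its two-function form (see \cite[Chapter 11]{odonnell}). This states that if \(Z,Z'\) are jointly Gaussian vectors, each standard in \(\R^m\), with \(\E[Z Z'^{\mathsf T}]=\rho I\) for some \(0\leq\rho<1\), then
\[\E[f(Z)f'(Z')]\leq\|f(Z)\|_{1+\rho}\,\|f'(Z')\|_{1+\rho}\]
for all bounded measurable \(f,f'\). Set \(\beta=\omega^2/(144N)\).

\begin{lemma}\label{lem:hyper}
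Let \((j,u,u')\) be a test, and let \(x,g\) be independent standard Gaussian vectors in \(E\). Put \(Y=x+\Gamma(u)g\) and \(Y'=x+\Gamma(u')g\). Then \(Y\) and \(Y'\) both have distribution \(\mathcal N(0,\sigma_j^2I)\). Moreover, if \((f_c)\) and \((f'_c)\) are countable families of measurable functions \(E\to[0,1]\) with \(\sum_cf_c=\sum_cf'_c=1\), then
\[\sum_c\E\big[f_c(Y)f'_c(Y')\big]\leq\Big(\sup_c\E f_c(Y)\Big)^\beta.\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:clifford}. The matrix \(Q=\E[YY'^{\mathsf T}]=I+\Gamma(u)\Gamma(u')\) satisfies
\[QQ^{\mathsf T}=\big(1+2\langle u,u'\rangle+|u|^4\big)I=\big(\sigma_j^4-|u-u'|^2\big)I.\]
Thus \(Q=\rho\sigma_j^2O\) for some orthogonal \(O\) and some \(\rho\geq0\), where \(1-\rho^2\geq\omega^2/(18N)\) by \eqref{eq:test}. In particular,
\[\frac1{1+\rho}-\frac12=\frac{1-\rho^2}{2(1+\rho)^2}\geq\beta.\]
Write \(\mu_c=\E f_c(Y)\) and \(\mu'_c=\E f'_c(Y')\). Nelson's inequality, applied to \(Y/\sigma_j\) and \(OY'/\sigma_j\), gives
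\[\E\big[f_c(Y)f'_c(Y')\big]\leq(\mu_c\mu'_c)^{1/(1+\rho)}\leq\mu_c^\beta\sqrt{\mu_c\mu'_c}.\]
Finally, \(\sum_c\sqrt{\mu_c\mu'_c}\leq1\) by the Cauchy--Schwarz inequality.
\end{proof}

\section{Finding popular colours}\label{sec:popular}

We keep the notation of Section \ref{sec:copies}, and define
\[\eta=\big(8e^8H^2\big)^{-2/\beta}.\]
This depends only on \(B\), and not on \(m\).

For \(h>0\), let \(G=E/h\Z^m\). We regard \(G\) as an abstract abelian group, whose elements are subsets of \(E\). For \(y\in E\) and \(a\in G\), let \(y^a\) be the unique point of \(a\) in \(y+[0,h)^m\). Then \((y+z)^{a+z}=y^a+z\) for all \(z\in E\). For any colouring \(\chi\), the map \(y\mapsto\chi(y^a)\) is constant on the cells of a grid, and so is measurable.

For each test, the pair \((Y,Y')\) of Lemma \ref{lem:hyper} has a non-degenerate Gaussian density \(\Phi\), since \(\Gamma(u'-u)\) is invertible. We fix \(h\) so small that, for every test and all \(a,a'\in G\),
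\begin{equation}\label{eq:mesh}
\sum_{z\in a}\sum_{z'\in a'}\Big|h^{2m}\Phi(z,z')-\Prob\big(Y^a=z,\ Y'^{a'}=z'\big)\Big|\leq\frac1{8e^8H^2}.
\end{equation}
This is possible because the left side is at most \(\int\sup_{\|\zeta\|_\infty\leq h}|\Phi(\xi+\zeta)-\Phi(\xi)|\,d\xi\), which tends to zero with \(h\).

A \emph{mixture} is a finitely supported probability distribution on \(G\). We write \(W+a\) for a translate of a mixture \(W\), and \(W*W'\) for the convolution of two mixtures. An \emph{invariant mean} on \(G\) is a positive, translation-invariant linear functional \(\mean\) on the bounded functions \(G\to\R\), with \(\mean(1)=1\). We write \(\mean_a F(a)\) for its value at \(F\).

Let \(\mathcal F\) be the space of all functions \(f:E\to\R\), measurable or not, for which there are \(C,c>0\) with \(|f(x)|\leq Ce^{-c|x|^2}\) everywhere. An \emph{invariant integral} is a positive, translation-invariant linear functional on \(\mathcal F\) that agrees with the usual integral on the locally Riemann integrable members of \(\mathcal F\).

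\begin{lemma}\label{lem:integral}
The invariant integrals are exactly the functionals
\[\mathcal I(f)=\mean_a\Big(h^m\sum_{z\in a}f(z)\Big),\]
where \(\mean\) is an invariant mean on \(G\).
\end{lemma}
\begin{proof}
First note that any positive linear functional \(\mathcal I\) on \(\mathcal F\) is determined by its values on functions of bounded support. Indeed, if \(|f(x)|\leq Ce^{-c|x|^2}\), then the part of \(f\) outside the ball of radius \(r\) contributes at most \(Ce^{-cr^2/2}\,\mathcal I(e^{-c|x|^2/2})\) in absolute value.

Given \(\mean\), the displayed functional is positive and translation-invariant, and gives the cube \(K=[0,h)^m\) its usual volume. By invariance it does the same for the cells of any equal subdivision of \(K\), and for their translates. By positivity, it therefore agrees with the Riemann integral.

Conversely, given an invariant integral \(\mathcal I\), let \(\mean(F)=h^{-m}\mathcal I(\one_KF)\), where we view \(F\) as a periodic function on \(E\). If \(f\) has bounded support, we obtain the displayed formula by cutting \(f\) into finitely many cells and translating each onto \(K\). The formula then holds for all \(f\in\mathcal F\). Applying it to the translates of \(\one_KF\) shows that \(\mean\) is invariant.
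\end{proof}

Now fix rainbow-free colourings \(\chi_1,\dots,\chi_k\) of \(E\). For a mixture \(W\) and a point \(y\in E\), the \emph{profile} \(\Psi_W(y)\) is the vector with coordinates
\[\Psi_W(y)_{j,c}=\Prob\Big(\chi_j\big((y+Y_j)^w\big)=c\Big),\]
where \(j\in[k]\) and \(c\) is a colour. Here \(w\sim W\) and \(Y_j\sim\mathcal N(0,\sigma_j^2I)\) are independent. For a given \(W\), only countably many coordinates are ever non-zero, and they sum to \(k\). The profile is linear in \(W\). The densities of \(y+Y_j\) and \(y'+Y_j\) are at \(L^1\) distance at most \(|y-y'|\). Hence each coordinate of \(\Psi_W\) is \(1\)-Lipschitz, and \(\Psi_W\) is continuous as a map into \(\ell^1\). Finally,
\begin{equation}\label{eq:translate}
\Psi_{W+y}(y)_{j,c}=\Prob\big(\chi_j(Y_j^w+y)=c\big).
\end{equation}

\begin{lemma}\label{lem:mean}
For every mixture \(W\), every invariant mean \(\mean\), and every \(y\in E\), we have
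\[\mean_a\|\Psi_{W+a}(y)\|_2^2\geq\eta.\]
\end{lemma}
\begin{proof}
The translated colourings \(\chi_j(\,\cdot+y)\) are also rainbow-free. So by \eqref{eq:translate} and the invariance of \(\mean\), we may assume that \(y=0\).

Let \(\mathcal I\) be the invariant integral given by \(\mean\), and let \(\varphi\) be the standard Gaussian density on \(E\). We will use iterated integrals \(\mathcal I_g\mathcal I_x\), and we will never exchange their order. Such an iterated integral is a positive linear functional, so it satisfies the Cauchy--Schwarz inequality.

We have \(\mathcal I_g\mathcal I_x[\one_\Sigma(g)\varphi(g)\varphi(x)]\geq1/2\). Hence Lemma \ref{lem:pigeon} gives a test \((j,u,u')\) for which
\[\mathcal I_g\mathcal I_x\big[\one_\Sigma(g)\varphi(g)\varphi(x)\kappa(x+e_j(g),g)\big]\geq\frac1{2H},\]
where \(\kappa(x,g)\) is the indicator of the event that \(\chi_j(x+\Gamma(u)g)=\chi_j(x+\Gamma(u')g)\).

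We first remove the correction \(e_j(g)\). By invariance of the inner integral, the left side equals \(\mathcal I_g\mathcal I_x[\one_\Sigma(g)\varphi(g)\varphi(x-e_j(g))\kappa(x,g)]\). For any \(z\in E\) we have \(\varphi(x-z)^2/\varphi(x)=e^{|z|^2}\varphi(x-2z)\). So \eqref{eq:error} gives
\[\mathcal I_g\mathcal I_x\left[\one_\Sigma(g)\varphi(g)\frac{\varphi(x-e_j(g))^2}{\varphi(x)}\right]\leq e^8,\]
and the Cauchy--Schwarz inequality yields
\[J:=\mathcal I_g\mathcal I_x\big[\varphi(g)\varphi(x)\kappa(x,g)\big]\geq\frac1{4e^8H^2}.\]

Next we change variables. Let \(\Theta=\Gamma(u'-u)\), and let \((Y,Y')\) and \(\Phi\) be the Gaussian pair and density belonging to our test. Then
\[\varphi(g)\varphi(z-\Gamma(u)g)=|\det\Theta|\,\Phi(z,z+\Theta g).\]
The functional \(\mathcal I'(f)=|\det\Theta|\,\mathcal I(f\circ\Theta)\) is an invariant integral, so by Lemma \ref{lem:integral} it comes from an invariant mean \(\mean'\). Substituting \(z=x+\Gamma(u)g\) in the inner integral, we find that
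\begin{align*}
J&=\mathcal I'_\xi\,\mathcal I_z\Big[\Phi(z,z+\xi)\,\one\big[\chi_j(z)=\chi_j(z+\xi)\big]\Big]\\
&=\mean'_v\,\mean_a\Big(h^{2m}\sum_{z\in a}\ \sum_{z'\in a+v}\Phi(z,z')\,\one\big[\chi_j(z)=\chi_j(z')\big]\Big).
\end{align*}
In the second line we moved the sum over \(\xi\in v\) inside \(\mean_a\), which is allowed as it converges uniformly in \(a\). Write \(P(a,a')=\Prob\big(\chi_j(Y^a)=\chi_j(Y'^{a'})\big)\). By \eqref{eq:mesh},
\[\mean'_v\,\mean_a\,P(a,a+v)\geq\frac1{8e^8H^2}=\eta^{\beta/2}.\]

For any \(w\in G\), we may replace \(a\) by \(a+w\) in the inner mean, and then \(v\) by \(v-w\) in the outer one. Averaging over \(w\sim W\) gives
\[\mean'_v\,\mean_a\,\E_wP(a+w,a+v)\geq\eta^{\beta/2}.\]
For fixed \(a\) and \(v\), we now apply Lemma \ref{lem:hyper} with
\[f_c(z)=\Prob_w\big(\chi_j(z^{a+w})=c\big),\qquad f'_c(z)=\one\big[\chi_j(z^{a+v})=c\big].\]
Since \(\E f_c(Y)=\Psi_{W+a}(0)_{j,c}\), this shows that \(\E_wP(a+w,a+v)\leq\|\Psi_{W+a}(0)\|_2^\beta\). Thus \(\mean_a\|\Psi_{W+a}(0)\|_2^\beta\geq\eta^{\beta/2}\), and the result follows from Jensen's inequality.
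\end{proof}

Lemma \ref{lem:mean} allows the popular colours at different points to be found on unrelated cosets. The next lemma brings them together.

\begin{lemma}\label{lem:common}
Let \(Z\) and \(Z'\) be finite subsets of \(E\), and let \(\varepsilon>0\). Then there is a mixture \(W^*\) such that
\begin{itemize}
\item \(\|\Psi_{W^*}(y)\|_2^2\geq\eta/4\) for every \(y\in Z\), and
\item \(\|W^*-(W^*+z)\|_1\leq\varepsilon\) for every \(z\in Z'\).
\end{itemize}
\end{lemma}
\begin{proof}
Since \(G\) is abelian, there is a net of mixtures \((F_\nu)\) with \(\|F_\nu-(F_\nu+a)\|_1\to0\) for every \(a\in G\). Indeed, given \(a_1,\dots,a_r\in G\), we may take the distribution of \(\sum n_ia_i\), where the \(n_i\) are independent and uniform on a long interval of integers. So the class \(\mathcal W\) of mixtures with the second property is non-empty. It is closed under translation, and under convolution with any mixture.

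Define
\[\mathcal E(W)=\sum_{y\in Z}\|\Psi_W(y)\|_2^2,\qquad\mathcal E^*(W)=\sup_{a\in G}\mathcal E(W+a),\]
and note that both lie in \([0,k|Z|]\). Choose \(W\in\mathcal W\) for which \(\mathcal E^*(W)\) is within \(\eta/4\) of its infimum over \(\mathcal W\). Then \(\mathcal E^*(W*F_\nu)\geq\mathcal E^*(W)-\eta/4\). So each \(F_\nu\) has a translate \(F'_\nu\) with \(\mathcal E(W*F'_\nu)\geq\mathcal E^*(W)-\eta/2\), which implies that
\begin{equation}\label{eq:energy}
\sum_{y\in Z}\Big(\E_{a\sim F'_\nu}\|\Psi_{W+a}(y)\|_2^2-\|\Psi_{W*F'_\nu}(y)\|_2^2\Big)\leq\frac\eta2.
\end{equation}
Since \(\Psi_{W*F'_\nu}(y)=\E_{a\sim F'_\nu}\Psi_{W+a}(y)\), every term of this sum is non-negative, and hence every term is at most \(\eta/2\).

Viewed as functionals on the bounded functions on \(G\), the mixtures \(F'_\nu\) have a weak-\(*\) cluster point, and this is an invariant mean. So Lemma \ref{lem:mean} gives some \(\nu\) such that \(\E_{a\sim F'_\nu}\|\Psi_{W+a}(y)\|_2^2\geq3\eta/4\) for all \(y\) in the finite set \(Z\). By \eqref{eq:energy}, we may take \(W^*=W*F'_\nu\).
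\end{proof}

\section{Proof of Lemma \ref{lem:key}}

We use the following Borsuk--Ulam theorem of Volovikov \cite{volovikov}. Suppose that a \(p\)-torus acts on a compact \((t-1)\)-connected manifold \(M\), and acts orthogonally on \(\R^t\) with no non-zero fixed vector. Then every continuous equivariant map \(M\to\R^t\) has a zero.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Set \(\theta=\eta/(20k)\) and \(\ell=\lceil k/\theta\rceil\). Given \(T\), let \(m\) be the least multiple of \(D\) that is at least \((\ell+1)|T|\), and let \(n=m+d\).

Let \(\chi\) be a colouring of \(\R^n=E\times\R^d\) with no rainbow copy of some affine image of \(B\). Up to congruence, this image is \(LB\) for an invertible linear map \(L\) on \(\R^d\). We may enlarge the colouring, this image, and \(X\) by a common factor, and so assume that \(|Lx|\geq\sqrt{2m}\,|x|\) for all \(x\). Let \(L'=(L^{\mathsf T}L-2mI)^{1/2}\), and define
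\[\chi_j(y)=\chi(y,L'b_j)\qquad(y\in E,\ j\in[k]).\]
If \(|y_i-y_j|=\sqrt{2m}\,|b_i-b_j|\) for all \(i,j\), then the points \((y_j,L'b_j)\) form a copy of \(LB\). Hence \(\chi_1,\dots,\chi_k\) are rainbow-free, and the results of Section \ref{sec:popular} apply.

Let \(X\) lie in the orbit \(Tx_0\). This orbit spans a space \(\R^q\) with \(q\leq|T|\), and we may assume that \(q\geq1\). Let \(M\) be the Stiefel manifold of linear isometric embeddings \(V:\R^q\to E\). It is compact and \((m-q-1)\)-connected. Choose a finite set \(M_0\subset M\) such that for each \(V\in M\), some \(V_0\in M_0\) has \(|Vx-V_0x|\leq\theta\) for all \(x\in X\). Also choose a finite set \(Z\subset E\) that comes within \(\theta\) of every point of the sphere of radius \(|x_0|\) about the origin.

Let \(W\) be the mixture given by Lemma \ref{lem:common} for this \(Z\), for \(Z'=\bigcup_{V_0\in M_0}V_0X\), and for \(\varepsilon=\theta\). As \(\|\Psi_W(y)\|_2^2\leq k\|\Psi_W(y)\|_\infty\), the profile at each point of \(Z\) has a coordinate of size at least \(5\theta\). Hence the profile at each point of the sphere has a coordinate of size at least \(4\theta\).

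For each of the countably many relevant coordinates \(\alpha=(j,c)\), let
\[\psi_\alpha(y)=\max\{\Psi_W(y)_\alpha-3\theta,0\}.\]
At any point \(y\), at most \(k/(3\theta)\leq\ell/2\) of these are non-zero. Choose distinct numbers \(t_\alpha\in[0,1]\), and define \(F:E\to\R^\ell\) by
\[F(y)=\sum_\alpha\psi_\alpha(y)\,(1,t_\alpha,\dots,t_\alpha^{\ell-1}).\]
This is continuous, since \(\Psi_W\) is continuous into \(\ell^1\). Any \(\ell\) of the vectors \((1,t_\alpha,\dots,t_\alpha^{\ell-1})\) are linearly independent. So if \(F(y)=F(y')\), then \(\psi_\alpha(y)=\psi_\alpha(y')\) for every \(\alpha\).

The group \(T\) acts on \(M\) by \(\gamma\cdot V=V\gamma^{-1}\). Send \(V\in M\) to the function \(\gamma\mapsto F(V\gamma x_0)\) on \(T\), minus its average. This gives a continuous equivariant map from \(M\) to the space of functions \(T\to\R^\ell\) with sum zero. That space has no non-zero fixed vector, and has dimension \(\ell(|T|-1)\leq m-q\). So by Volovikov's theorem, there is some \(V\in M\) such that \(F\) is constant on \(VTx_0\).

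Now \(Vx_0\) lies on our sphere, so \(\psi_\alpha(Vx_0)>0\) for some \(\alpha=(j,c)\). Hence \(\Psi_W(Vx)_\alpha>3\theta\) for every \(x\in X\). Choose \(V_0\in M_0\) close to \(V\) as above. For every \(y\in V_0X\), we have \(\Psi_W(y)_\alpha\geq2\theta\). Since \(y\in Z'\), equation \eqref{eq:translate} gives
\[\Prob\big(\chi_j(Y_j^w+y)=c\big)=\Psi_{W+y}(y)_\alpha\geq\Psi_W(y)_\alpha-\theta\geq\theta.\]
Thus the random set \((Y_j^w+V_0X)\times\{L'b_j\}\), which is always a copy of \(X\), has on average at least \(\theta|X|\) points of colour \(c\). Some outcome has at least this many.
\end{proof}

\section{Proofs of Theorems \ref{thm:cuboid} and \ref{thm:main}}

Call a non-empty configuration \(X\) a \emph{\(\theta\)-witness} for \(A\) if every subset of \(X\) with at least \(\theta|X|\) points contains a copy of \(A\). It remains to find witnesses inside orbits of a \(p\)-torus that does not depend on the \(\lambda_i\).

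\begin{proof}[Proof of Theorem \ref{thm:cuboid}]
Let \(B=\{0,1/\sqrt s\}^s\), so that every \(s\)-dimensional cuboid is an affine image of \(B\). Take \(\theta\) from Lemma \ref{lem:key}, let \(p\) be the least prime greater than \(s\theta^{-2^s}\), and take the \(n\) that the lemma gives for \(T=\Z_p^s\).

Suppose that a colouring of \(\R^n\) has no rainbow copy of \(R'\), and let \(R\) have sides \(\lambda_1,\dots,\lambda_s\). Let \(X_i\) be the set of standard basis vectors of \(\R^p\), scaled by \(\lambda_i/\sqrt2\). Then \(X=X_1\times\dots\times X_s\) is an orbit of \(T\), acting by cyclic shifts of the coordinates. So some copy of \(X\) has a monochromatic subset \(X'\) of density at least \(\theta\).

We finish with Erd\H{o}s's box theorem \cite{erdos}. By \(s\) applications of the Cauchy--Schwarz inequality, there are at least \(\theta^{2^s}p^{2s}\) choices of \(x_i,x'_i\in X_i\), for \(i\in[s]\), such that \(\prod_i\{x_i,x'_i\}\subset X'\). At most \(sp^{2s-1}\) of these have \(x_i=x'_i\) for some \(i\). Hence \(X'\) contains a copy of \(R\).

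For the bound, note that \(k=2^s\), \(d=s\), and \(\omega^2=1/s\). So \(\dim U\), \(\log H\), and \(1/\beta\) are all at most \(2^{O(s)}\). The same is then true of \(\log D\), \(\log(1/\theta)\), \(\log\ell\), and \(\log p\). Thus \(n\leq(\ell+1)p^s+D+s\leq2^{2^{O(s)}}\).
\end{proof}

For Theorem \ref{thm:main}, we need the theorem of Frankl and R\"odl \cite{frankl} that every simplex has a \(\theta\)-witness for every \(\theta>0\). We also need the following facts, which are essentially known. The first uses the contraction method of \cite{frankl}, and for the second see Bukh and Karasev \cite{bukh} and Karamanlis \cite{karamanlis}. We include a proof for completeness.

\begin{lemma}\label{lem:simplex}
Let \(S\) be a simplex. Then:
\begin{enumerate}
\item[(i)] for every \(\theta>0\), there is a simplex that is a \(\theta\)-witness for \(S\);
\item[(ii)] for every large enough prime \(p\), some orbit of a \(p\)-torus contains a copy of \(S\).
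\end{enumerate}
\end{lemma}
\begin{proof}
Represent a list of \(t\) points, not necessarily distinct, by its vector of \(\binom t2\) squared distances. These vectors form a convex cone, which is linearly isomorphic to the cone of positive semidefinite Gram matrices of order \(t-1\). The interior of this cone consists of the simplices, and the cone is generated by the lists of points on a line. Addition in the cone corresponds to taking a subset of a Cartesian product.

For (i), subtract a small \(\varepsilon>0\) from every squared distance of \(S\), to obtain a simplex \(S^-\). Take a \(\theta\)-witness \(X^-\) for \(S^-\), and add \(\varepsilon\) to every squared distance of \(X^-\). We have added an interior point of the cone, so the result is a simplex \(X\). Each copy of \(S^-\) in \(X^-\) becomes a copy of \(S\) in \(X\).

For (ii), since \(S\) is an interior point, we may write it as a combination, with strictly positive coefficients, of finitely many collinear lists whose vectors span \(\R^{\binom t2}\). Such a representation, with slightly different coefficients, survives any small enough perturbation of these vectors. But as \(p\to\infty\), any collinear list is a limit of lists of vertices of a regular \(p\)-gon of circumradius \(\sqrt p\). So for large \(p\), there is a copy of \(S\) in a product of regular \(p\)-gons, and such a product is an orbit of a \(p\)-torus.
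\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that \(|B|\geq2\). We first show that for every \(\theta>0\), there are simplices \(X_1,\dots,X_s\) such that \(\prod_i\lambda_iX_i\) is a \(\theta\)-witness for \(\prod_i\lambda_iS_i\), for all positive \(\lambda_1,\dots,\lambda_s\).

Suppose that \(X\) is a \((\theta/2)\)-witness for \(A\), and that \(X'\) is a \(\theta2^{-|X|-1}\)-witness for \(A'\). In any subset of \(X\times X'\) of density at least \(\theta\), a proportion at least \(\theta/2\) of the points of \(X'\) have a fibre of density at least \(\theta/2\). So a proportion at least \(\theta2^{-|X|-1}\) have the same such fibre, and the subset contains a copy of \(A\times A'\). The densities here depend on \(X\) only through \(|X|\), so our claim follows from Lemma \ref{lem:simplex}(i) by induction on \(s\).

Apply this with the \(\theta\) that Lemma \ref{lem:key} gives for \(B\). By Lemma \ref{lem:simplex}(ii), there are a prime \(p\) and \(p\)-tori \(T_1,\dots,T_s\) such that a copy of \(X_i\) lies in an orbit of \(T_i\). Then for all \(\lambda_1,\dots,\lambda_s\), a copy of \(\prod_i\lambda_iX_i\) lies in an orbit of \(T=T_1\times\dots\times T_s\). Take the \(n\) that Lemma \ref{lem:key} gives for \(T\).

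Now consider a colouring of \(\R^n\) in which some affine image of \(B\) has no rainbow copy. For any \(\lambda_1,\dots,\lambda_s>0\), some copy of \(\prod_i\lambda_iX_i\) has a monochromatic subset of density at least \(\theta\). This subset contains a copy of \(\prod_i\lambda_iS_i\), as required.
\end{proof}

\section{Further questions}

We have not determined the least \(n\) in Theorem \ref{thm:cuboid}: our lower bound is exponential in \(s\), and our upper bound is doubly exponential. Even for rectangles, the dimension we obtain is very large.

\begin{question}
Does Theorem \ref{thm:cuboid} hold with \(n=2^{O(s)}\)? What is the least \(n\) such that \(\R^n\MRto R\) for every rectangle \(R\)?
\end{question}

In Theorem \ref{thm:main}, the dimension depends on the affine type of \(B\), through the parameter \(\omega\). We do not know whether this is necessary. The difficulty already appears for the sets \(\{0,\varepsilon,1,1+\varepsilon,2,2+\varepsilon\}\), as \(\varepsilon\to0\).

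\begin{question}
For each \(k\), is there an \(n\) such that \(\R^n\MRto(\{0,1\},B)\) for every \(k\)-point configuration \(B\)?
\end{question}

Finally, one could ask for a version of Sagdeev's theorem that is uniform in the scale.

\begin{question}
Let \(A\) be Ramsey, and let \(B\) be any configuration. Is there an \(n\) such that \(\R^n\MRto(A,\varepsilon B)\) for every \(\varepsilon>0\)?
\end{question}

By Lemma \ref{lem:key}, the answer is yes whenever \(A\) has, for every \(\theta>0\), a \(\theta\)-witness inside an orbit of a \(p\)-torus. Any positive answer has a topological consequence. Suppose that \(|B|=\ell+2\), and let \(f:\R^n\to\R^\ell\) be Lipschitz. Colour each \(x\) by the tile containing \(f(x)\), in a fine brick-wall tiling of \(\R^\ell\). For small \(\varepsilon\) there is no rainbow copy of \(\varepsilon B\), so there must be copies of \(A\) on which \(f\) varies arbitrarily little. This is a property of the Knaster type studied in \cite{bukh}, and we do not know whether every Ramsey set has it.

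\end{document}
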